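# Fate of the glass phase in noisy Kuramoto oscillators with fully random interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spread of natural frequencies is known to remove the finite-temperature spin-glass transition from a spherical, effectively linear model of randomly coupled oscillators. We derive the corresponding result for the Kuramoto model itself. Within dynamical mean-field theory and the standard separation into stationary and aging regimes, the Edwards–Anderson parameter vanishes for every positive temperature, every coupling strength and every nonmonodisperse frequency distribution. We also obtain two results for the spherical model. First, a weak local nonlinearity melts its zero-temperature frozen phase, as recently conjectured, and we compute the resulting correlation function. Second, for rotationally invariant couplings with eigenvalue density $\rho$ and upper edge $x_+$, every frequency dispersion destroys the transition if and only if $\int dx\,\rho(x)/(x_+-x)^2$ diverges. Otherwise a glass of nonidentical oscillators exists at finite temperature.

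## I. Introduction

Oscillators with different natural frequencies can lock to a common rhythm when they interact, and the Kuramoto model is the basic description of this effect [1,2]. Daido asked whether couplings of random sign lead instead to an oscillator glass, in which the phases freeze in random directions [3].

For identical frequencies the model is the mean-field XY spin glass, which does freeze. For distributed frequencies the question has remained open. Stiller and Radons reported freezing at strong coupling [4], but León and Pazó found that the threshold grows with the system size [5]. Analytical work on the phase model has been limited to low-rank interactions [6] or weak coupling [5,7,8].

More is known for spherical models. Random asymmetry of the couplings destroys their finite-temperature glass phase [9], and similar arguments have been given for soft spins [9,10]. A uniform nonreciprocal coupling between two copies preserves the glass [11,12].

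The work closest to ours is that of Ikeda [13], who replaced the unit modulus of each oscillator by one global constraint. For Gaussian couplings, Ikeda showed that any frequency dispersion removes the finite-temperature transition, and conjectured that local nonlinearities also remove the frozen phase left at zero temperature. That argument uses the linearity of the dynamics and the stationary regime alone. It does not carry over to phase oscillators, whose mean-field equations do not close and whose glass phase is sustained by the response in the aging regime.

Here we treat the Kuramoto model directly, aging included, with no expansion in the coupling or the dispersion. We find that dispersion makes the local susceptibility nonreciprocal. This forces the aging response to vanish, and without that response a nonlinear oscillator cannot freeze. The result is a mean-field derivation under the assumptions listed in Sec. II C, which we do not prove from the finite-$N$ dynamics.

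We then return to the spherical model, where no ansatz for the aging regime is needed. We confirm Ikeda's conjecture at leading order in the nonlinearity. We also determine exactly which coupling spectra obey the result of Ref. [13], and show that it fails for the others.

Section II defines the model, and Sec. III checks the formalism for identical frequencies. Section IV contains the main derivation. Sections V and VI treat the spherical model, and Sec. VII concludes.

## II. Model

### A. Kuramoto model

We study

$$\dot\theta_i=\Omega_i+\sum_{j=1}^N J_{ij}\sin(\theta_j-\theta_i)+\xi_i,\qquad \langle\xi_i(t)\xi_j(t')\rangle=2T\delta_{ij}\delta(t-t'),\tag{1}$$

with $T>0$. The couplings $J_{ij}=J_{ji}$ are centered Gaussian variables of variance $J^2/N$. The frequencies are drawn independently from an arbitrary distribution $g$, which we call nonmonodisperse unless it is a single delta peak. The initial phases are independent and uniform, and $N\to\infty$ is taken first.

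### B. Cavity equations

With $z=e^{i\theta}$, the cavity method reduces Eq. (1) to the single-site process [4,7]

$$\dot\theta=\Omega+\mathrm{Im}(hz^*)+\xi,\qquad h(t)=\eta(t)+J^2\int_0^t dt'\,R(t,t')z(t').\tag{2}$$

Here $\eta$ is a circular complex Gaussian noise, independent of $\Omega$ and $\xi$, with $\langle\eta(t)\eta^*(t')\rangle=J^2C(t,t')$. Self-consistency requires

$$C(t,t')=\langle z(t)z^*(t')\rangle,\qquad R(t,t')=\frac{\delta\langle z(t)\rangle}{\delta b(t')},\tag{3}$$

where $b$ is a probe field added to $h$. Brackets include the average over $\Omega$. The averaged response to $b^*$ vanishes by rotational symmetry.

A frozen pattern may rotate at some frequency $\omega_*$, so we define the Edwards–Anderson parameter as

$$q=\lim_{\tau\to\infty}\lim_{t_{\rm w}\to\infty}e^{-i\omega_*\tau}C(t_{\rm w}+\tau,t_{\rm w}).\tag{4}$$

Passing to the rotating frame only translates $g$. We therefore set $\omega_*=0$ in Secs. II–IV.

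### C. Stationary and aging regimes

We describe a putative glass, $q>0$, as in the mean-field theory of aging [14,15]. This involves three assumptions.

**(A1) Separation of time scales.** At late times

$$C=C_{\rm f}(t-t')+C_{\rm a}(t,t'),\qquad R=R_{\rm f}(t-t')+R_{\rm a}(t,t').\tag{5}$$

The fast part $C_{\rm f}$ decays to zero and $R_{\rm f}$ is absolutely integrable. The aging parts vary on time scales that diverge with the age, and $C_{\rm a}(t,t)\to q$. The susceptibility is finite and the long-term memory is weak:

$$\int_0^t dt'\,|R_{\rm a}(t,t')|\le V,\qquad \lim_{t\to\infty}\int_0^{t_0}dt'\,|R_{\rm a}(t,t')|=0\quad\text{for fixed }t_0.\tag{6}$$

The noise splits accordingly into independent parts $\eta_{\rm f}$ and $\eta_{\rm a}$. Let $m(t)$ be the average of $z$ over the fast motion. The slow terms of $h$ form the field

$$H(t)=\eta_{\rm a}(t)+J^2\int_0^t dt'\,R_{\rm a}(t,t')m(t'),\tag{7}$$

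and on short time scales

$$\dot\theta=\Omega+\mathrm{Im}\left[(H+\eta_{\rm f}+J^2R_{\rm f}*z)\,z^*\right]+\xi,\tag{8}$$

where $*$ denotes convolution in time.

**(A2) Adiabaticity.** At fixed $H$ and $\Omega$, Eq. (8) has a unique steady state with integrable response functions. Its mean $F(H,\Omega)$ of $z$ has bounded first and second derivatives in $H$. The oscillator follows this state when $H$ changes slowly.

**(A3) Field distribution.** The distribution of $(\Omega,H(t))$ has a limit as $t\to\infty$. In this limit, given $\Omega$, every disc in the $H$ plane has positive probability.

Assumption (A3) is automatic if $R_{\rm a}=0$. It also holds in the known aging solutions, where the density of $H$ is a Gaussian times a positive factor [15]. We assume no fluctuation–dissipation relation, no scaling form and no particular number of slow time scales.

By symmetry, $F=f(r,\Omega)e^{i\phi}$ for $H=re^{i\phi}$, with $f$ complex. The local susceptibility is the real-linear map

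$$\chi\,\delta H=A\,\delta H+B\,\delta H^*,\qquad A=\frac12\Big(f'+\frac fr\Big),\quad B=\frac{e^{2i\phi}}2\Big(f'-\frac fr\Big),\tag{9}$$

where $f'=\partial_r f$. A subscript $t$ will denote evaluation at $H(t)$. Adiabaticity gives

$$m(t)=F(H(t),\Omega),\qquad C_{\rm a}(t,t')=\langle m(t)m^*(t')\rangle.\tag{10}$$

A slow probe produces $\delta m=\chi(b+J^2R_{\rm a}\delta m)$. We iterate this equation and average. The instantaneous term equals $\bar R\,b$ with $\bar R=\int_0^\infty R_{\rm f}$, and the retarded terms give

$$R_{\rm a}=\sum_{n\ge1}\left\langle(J^2\chi R_{\rm a})^n\chi\right\rangle.\tag{11}$$

Products here are compositions of causal kernels. The $n=1$ term is $\mathcal L_{tt'}R_{\rm a}(t,t')$, where

$$\mathcal L_{tt'}w=J^2\langle A_tA_{t'}\rangle\,w+J^2\langle B_tB_{t'}^*\rangle\,w^*.\tag{12}$$

The adiabatic equations are asymptotic. For Eq. (11), this means that the modulus of the remainder, integrated over $t'\in[t_0,t]$, is at most $e(t_0)$, with $e(t_0)\to0$ as $t_0\to\infty$.

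## III. Benchmark case: identical frequencies

We first check that these assumptions allow the known glass. For $\Omega=0$ the fast bath is in equilibrium, so $f=I_1(r/T)/I_0(r/T)$ and $A$ is real. Define

$$Q_0=\lim_{t\to\infty}\langle|A_t|^2+|B_t|^2\rangle.\tag{13}$$

At the start of the aging regime, $H(t')\simeq H(t)$ and only the first term of Eq. (11) survives. For real $R_{\rm a}$ it gives $R_{\rm a}=J^2Q_0R_{\rm a}$.

Aging thus requires $J^2Q_0=1$, the usual marginality condition [15,16]. As $q\to0$ we have $A=1/(2T)$ and $B=0$. This gives $T_c=J/2$, the transition temperature of the XY spin glass.

## IV. Distributed frequencies

We now take $g$ nonmonodisperse, suppose that $q>0$, and derive a contradiction.

### A. Stationary regime

Fix $H$ and $\Omega$. Let $A(\omega)$ and $B(\omega)$ be the Fourier transforms of the mean responses of Eq. (8) to $b$ and $b^*$. By (A2) they are continuous and reduce to $A$ and $B$ at $\omega=0$.

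By Gaussian integration by parts, the projection of $z-m$ on the linear span of $\eta_{\rm f}$ and $\eta_{\rm f}^*$ is obtained by filtering these noises with $A(\omega)$ and $B(\omega)$. The rest of $z-m$ is uncorrelated with this projection at all times, so it adds a nonnegative term to the spectrum. After averaging over $H$ and $\Omega$, the spectral measure $S$ of $C_{\rm f}$ obeys

$$S(d\omega)\ge J^2\langle|A(\omega)|^2\rangle\,S(d\omega)+J^2\langle|B(\omega)|^2\rangle\,S(-d\omega).\tag{14}$$

Every interval $[-\nu,\nu]$ has positive weight under $S$. Otherwise $z$ would be determined by its own past, as is any stationary process with a spectral gap (the Szegő–Krein theorem [17]). Equation (8) would then express the future of $\xi$ through $\eta_{\rm f}$ and the past of $z$, which is impossible for $T>0$.

We may therefore integrate Eq. (14) over $[-\nu,\nu]$, divide by $S([-\nu,\nu])$, and let $\nu\to0$. The result is

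$$J^2Q_0\le1.\tag{15}$$

### B. Nonreciprocity of the local susceptibility

The antisymmetric part of the $2\times2$ matrix $\chi$ is given by

$$\mathrm{Im}A=\frac1{2r}\,\partial_r\left(r\,\mathrm{Im}f\right).\tag{16}$$

Up to a sign, $r\,\mathrm{Im}f$ is the mean torque exerted by $H$. It vanishes at $r=0$. A strong field stops the oscillator, so it must then balance the drive. Appendix A shows that, for any fast bath,

$$\lim_{r\to\infty}f=1,\qquad \lim_{r\to\infty}r\,\mathrm{Im}f=\Omega+J^2\,\mathrm{Im}\bar R.\tag{17}$$

The constant $\bar R$ is common to all oscillators. Hence $\mathrm{Im}A$ can vanish identically in $r$ for at most one value of $\Omega$. Since $A$ is continuous and $g$ is nonmonodisperse, (A3) gives

$$\lim_{t\to\infty}\langle(\mathrm{Im}A_t)^2\rangle>0.\tag{18}$$

### C. Aging regime

We next show that Eqs. (15) and (18) leave no room for an aging response. Define

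$$D(t,t')=\langle|A_t-A_{t'}^*|^2\rangle+\langle(|B_t|-|B_{t'}|)^2\rangle.\tag{19}$$

We use $2\,\mathrm{Re}(A_tA_{t'})=|A_t|^2+|A_{t'}|^2-|A_t-A_{t'}^*|^2$ and the analogous identity for $2|B_t||B_{t'}|$. For every complex $w$, Eq. (12) then gives

$$\mathrm{Re}\left[w^*(w-\mathcal L_{tt'}w)\right]\ge\Big[1-J^2Q_0+\frac{J^2}2D(t,t')+o(1)\Big]|w|^2\tag{20}$$

as $t,t'\to\infty$.

We claim that $D$ stays away from zero, however far apart the two times are. Suppose instead that $D\to0$ along a sequence with $t,t'\to\infty$. Along a subsequence, $C_{\rm a}(t,t')$ tends to a number $c$ with $|c|\le q$. Along a further subsequence, the fields and slow noises at the two times converge in distribution, jointly with $\Omega$, to $H,H',\eta_{\rm a},\eta_{\rm a}'$. With probability one,

$$A(H)=A(H')^*,\qquad |B(H)|=|B(H')|.\tag{21}$$

*Case $|c|<q$.* The pair $(\eta_{\rm a},\eta_{\rm a}')$ is a nondegenerate Gaussian vector, independent of $\Omega$. By Eqs. (6) and (7), each field lies within $J^2V$ of its noise.

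Put $n(r)=|A|+|B|$. Equation (9) gives $|f|/r\le n\le|f'|+|f|/r$. Since $f\to1$ and $f''$ is bounded, $f'\to0$. Thus $n(r)\to0$ as $r\to\infty$, while $n(r)\ge1/(2r)$ beyond some $r_1(\Omega)$.

With positive probability, $|H'|$ lies in $[r_1,r_1+2J^2V+1]$ while $|H|$ exceeds any prescribed value. On such an event $n(|H|)<n(|H'|)$, contradicting Eq. (21).

*Case $c=qe^{i\gamma}$.* Now $\langle|m(t)-e^{i\gamma}m(t')|^2\rangle\to0$. Averaging the local field of site $i$ over the fast motion gives

$$\sum_jJ_{ij}m_j=H_i+J^2\bar R\,m_i.$$

The coupling matrix has norm $2J$ as $N\to\infty$, so

$$\langle|H(t)-e^{i\gamma}H(t')|^2\rangle\le(2J+J^2|\bar R|)^2\,\langle|m(t)-e^{i\gamma}m(t')|^2\rangle+o(1).\tag{22}$$

Hence $|H|=|H'|$ and $A(H)=A(H')$. Equation (21) then makes $A$ real, contradicting Eq. (18).

This proves the claim. By Eqs. (15) and (20), there is a $\delta>0$ such that

$$|w-\mathcal L_{tt'}w|\ge\delta|w|\tag{23}$$

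for all $t\ge t'\ge t_0$, provided $t_0$ is large.

It remains to control the nonlinear terms of Eq. (11). Let $K=\sup(|A|+|B|)$ and

$$v(t_1)=\sup_{t_0\le t\le t_1}\int_{t_0}^t dt'\,|R_{\rm a}(t,t')|.\tag{24}$$

By causality, Eq. (11) closes on the window $[t_0,t_1]$. The norm in Eq. (24) is submultiplicative, so the $n$th term has norm at most $K(J^2Kv)^n$. Whenever $J^2Kv\le1/2$, we obtain

$$\delta\,v\le2K^3J^4v^2+e(t_0).\tag{25}$$

Set $v_0=\min\{1/(2J^2K),\ \delta/(4K^3J^4)\}$. Then $v\le v_0$ implies $v\le2e(t_0)/\delta$, which is smaller than $v_0$ for large $t_0$. The function $v(t_1)$ is continuous and starts from zero, so it never exceeds $2e(t_0)/\delta$.

Combining this with Eq. (6) and letting $t_0\to\infty$, we find

$$\lim_{t\to\infty}\int_0^t dt'\,|R_{\rm a}(t,t')|=0.\tag{26}$$

### D. Edwards–Anderson parameter

By Eqs. (7) and (26), the limiting field $H$ is Gaussian and independent of $\Omega$, with $\langle|H|^2\rangle=J^2q$. Expand $F=\sum_nF_n$ in Hermite polynomials of total degree $n$ in $\mathrm{Re}H$ and $\mathrm{Im}H$. Rotational symmetry gives $F_0=0$, and orthogonality gives

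$$q=\sum_{n\ge1}\langle|F_n|^2\rangle,\qquad J^2q\,Q_0=\sum_{n\ge1}n\,\langle|F_n|^2\rangle.\tag{27}$$

The function $F$ is bounded and, by Eq. (17), nonzero. It is therefore not linear, and

$$(J^2Q_0-1)\,q=\sum_{n\ge2}(n-1)\langle|F_n|^2\rangle>0.\tag{28}$$

This contradicts Eq. (15). We conclude that, under (A1)–(A3), the Kuramoto model has

$$q=0\quad\text{for all }T>0,\text{ all }J,\text{ all }\omega_*,\text{ and every nonmonodisperse }g.\tag{29}$$

Equation (28) is the de Almeida–Thouless instability of a Gaussian frozen field [18]. Identical oscillators escape it by developing an aging response. Equation (26) shows that any frequency dispersion closes this route.

## V. Spherical model with a local nonlinearity

### A. Settings

In the spherical model $F$ is linear and the sum in Eq. (28) vanishes, which allows a frozen state at $T=0$. To test the conjecture of Ref. [13], we add a cubic term:

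$$\dot z_i=(-\mu+i\Omega_i)z_i-\varepsilon|z_i|^2z_i+\sum_jJ_{ij}z_j+\xi_i.\tag{30}$$

Here $\mu$ enforces $\sum_i|z_i|^2=N$, and $\xi_i$ is a complex white noise of intensity $2T$.

For $\varepsilon=0$, the stationary response at fixed frequency is $R_\Omega(\omega)=[i\omega-i\Omega+\mu-J^2R(\omega)]^{-1}$, with $R=\langle R_\Omega\rangle$. Let $Q(\omega)=\langle|R_\Omega(\omega)|^2\rangle$. Reference [13] shows that the maximum of $J^2Q$ reaches 1 as $T\to0$, while the equation for $R$ remains nonsingular if $g$ is nonmonodisperse.

We take this maximum to be unique and quadratic, as it is for the Cauchy distribution. We work in the stationary regime, at leading order in $\varepsilon$, with $T=O(\varepsilon)$.

### B. Correlation function

Since the response is not critical, $R_\Omega$ and its frequency derivatives change only by $O(\varepsilon)$. Near the maximum,

$$1-J^2Q(\omega)\simeq a\left[k^2+(\omega-\omega_*)^2\right].\tag{31}$$

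Here $a>0$ may be evaluated at $\varepsilon=0$, and $k$ will be fixed by the constraint.

At fixed $\Omega$, expand $z$ in Hermite polynomials of the Gaussian input $\eta+\xi$. The linear part is $z_1=R_\Omega(\eta+\xi)$. The leading nonlinear part is $-\varepsilon R_\Omega\,(|z_1|^2-2w)z_1$, where $w$ is the variance of $z_1$.

The two parts are uncorrelated. If $C_\Omega$ is the covariance of $z_1$, Wick's theorem gives the covariance $2|C_\Omega|^2C_\Omega$ for $(|z_1|^2-2w)z_1$. Therefore

$$[1-J^2Q(\omega)]\,C(\omega)=2TQ(\omega)+2\varepsilon^2\Big\langle|R_\Omega(\omega)|^2\int d\tau\,e^{-i\omega\tau}|C_\Omega|^2C_\Omega\Big\rangle.\tag{32}$$

The spectrum is concentrated within $O(\varepsilon)$ of $\omega_*$. We write $C(\tau)=e^{i\omega_*\tau}c(\tau)$ with $c(0)=1$. At leading order $C_\Omega=wC$ and $w=J^2|R_\Omega(\omega_*)|^2$, so Eq. (32) becomes

$$-\ddot c+k^2c=2k_T\,\delta(\tau)+2k_\varepsilon^2|c|^2c,\qquad k_T=\frac T{aJ^2},\quad k_\varepsilon^2=\frac{\varepsilon^2\langle w^4\rangle}{aJ^2}.\tag{33}$$

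This describes a particle in a quartic potential, as in random neural networks near the onset of chaos [19,20]. A nonzero constant $c$ sits at the bottom of the potential, so no trajectory approaches it as a plateau.

A decaying solution has zero angular momentum and zero energy. It is thus real, with $\dot c^2=k^2c^2-k_\varepsilon^2c^4$. The delta function imposes $\dot c(0^+)=-k_T$, and we obtain

$$C(\tau)=\frac{e^{i\omega_*\tau}}{\cosh k\tau+(k_T/k)\sinh k|\tau|},\qquad k^2=k_T^2+k_\varepsilon^2.\tag{34}$$

As $T\to0$, $|C(\tau)|\to1/\cosh(k_\varepsilon\tau)$, so the correlation time stays finite. The frozen solution $c=1$ still solves Eq. (33) at $T=0$. However, Eq. (28) gives $J^2Q_0-1=4\varepsilon^2\langle w^4\rangle/J^2>0$ for it, so it is unstable. The nonlinearity thus melts the zero-temperature frozen phase.

### C. Cauchy distribution

For a Cauchy distribution of width $\Delta$, the solution of Ref. [13] gives

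$$\mu_c=\sqrt{\Delta^2+4J^2}-\Delta,\qquad a=\frac{4J^2}{\mu_c\Delta^3},\qquad w=\frac{J^2}{\Omega^2+\mu_c^2/4}.$$

Taking $\Delta\ll J$ after the expansion in $\varepsilon$, we find

$$k^2\simeq\frac{T^2\Delta^6}{4J^6}+\frac{\varepsilon^2\Delta^3}{2J^3}.\tag{35}$$

The relaxation time $1/k\sim T^{-1}\Delta^{-3}$ of Ref. [13] therefore saturates on cooling, at a value proportional to $\varepsilon^{-1}\Delta^{-3/2}$.

## VI. Spherical model with a general coupling spectrum

### A. Settings

We finally ask whether the Gaussian form of the couplings matters. In Eq. (30) we set $\varepsilon=0$ and take $\mathbf J=O\,\mathrm{diag}(x_1,\dots,x_N)\,O^{\mathsf T}$, with $O$ a uniformly random orthogonal matrix.

The eigenvalues fill $[x_-,x_+]$ with a density $\rho$ that is continuous and positive in the interior. By shifting $\mu$, we take their mean to be zero. We define

$$E_n=\int dx\,\frac{\rho(x)}{(x_+-x)^n}.\tag{36}$$

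As $N\to\infty$, $\mathbf J$ and $\boldsymbol\Omega=\mathrm{diag}(\Omega_i)$ become free with respect to the normalized trace $\mathrm{tr}$ [21]. Let $\mu_c$ be the right edge of the spectrum of the limiting operator $M=\mathbf J+i\boldsymbol\Omega$.

For $\mu>\mu_c$, the stationary spectrum is $C(\omega)=2T\Phi(\mu+i\omega)$, where $\Phi(\lambda)=\mathrm{tr}\,|(\lambda-M)^{-1}|^2$. The constraint can be met without a frozen component down to the temperature given by

$$\frac1{T_c}=\sup_{\mu>\mu_c}\frac1\pi\int d\omega\,\Phi(\mu+i\omega).\tag{37}$$

### B. Stationary regime

We compute $\Phi$ by Lehner's method [22]. Suppose that $p\notin[x_-,x_+]$ and $s$, with $\mathrm{Re}\,s>0$, solve

$$G=\int\frac{dx\,\rho(x)}{p-x}=\int\frac{d\Omega\,g(\Omega)}{s-i\Omega}=\frac1{p+s-\lambda}.\tag{38}$$

The operators $X=(p-\mathbf J)^{-1}/G-1$ and $Y=(s-i\boldsymbol\Omega)^{-1}/G-1$ are bounded, free and traceless. Multiplying out shows that

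$$\lambda-M=G\,(p-\mathbf J)(1-XY)(s-i\boldsymbol\Omega).\tag{39}$$

Put $\alpha=\mathrm{tr}|X|^2$ and $\beta=\mathrm{tr}|Y|^2$. The product of two such operators has spectral radius $\sqrt{\alpha\beta}$ (Ref. [23], Proposition 4.1). We call $\lambda$ *regular* if Eq. (38) has a solution with $\alpha\beta<1$.

At a regular point, $(\lambda-M)^{-1}=G(1+Y)\sum_{n\ge0}(XY)^n(1+X)$. By freeness, distinct alternating words in $X$ and $Y$ are orthogonal and their norms factorize. Hence

$$\mathrm{tr}(\lambda-M)^{-1}=G,\qquad \Phi=|G|^2\,\frac{(1+\alpha)(1+\beta)}{1-\alpha\beta}.\tag{40}$$

Taking real parts in Eq. (38) also gives

$$\mathrm{Re}(1/G)=(1+\beta)\,\mathrm{Re}\,s,\qquad \mathrm{Re}\,p=\mathrm{Re}\,\lambda+\beta\,\mathrm{Re}\,s.\tag{41}$$

### C. Arbitrary frequency distributions

Write Eq. (38) as two equations for $1/G$. Their Jacobian in $(p,s)$ is $\mathrm{tr}X^2\,\mathrm{tr}Y^2-1$, which is nonzero when $\alpha\beta<1$.

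If the Jacobian vanishes when $\alpha\beta=1$, then $e^{-i\gamma}X$ and $e^{i\gamma}Y$ must both take real values for some $\gamma$. The values of $1/(p-x)$ lie on a line only when $p$ is real. In that case $G$ and $X$ are real, so $1/(s-i\Omega)$ is real on the support of $g$. This forces $g$ to be monodisperse.

Now let $E_2=\infty$ and let $g$ be nonmonodisperse. Appendix B shows that, as $\mu$ decreases, either the integral in Eq. (37) diverges at $\mu=0$, or regularity is first lost at a point $\lambda_*$ where Eq. (38) has a solution with $\alpha\beta=1$.

In the second case the nonzero Jacobian gives $1-\alpha\beta=O(|\lambda-\lambda_*|)$. To the right of $\lambda_*$, therefore,

$$\Phi(\lambda)\ge\frac{\rm const}{|\lambda-\lambda_*|}.\tag{42}$$

The integral in Eq. (37) again diverges, and $T_c=0$.

### D. Cauchy distribution

Let instead $E_2<\infty$, and let $g$ be Cauchy with width $\Delta$. Then $G=1/(s+\Delta)$ and $p=\lambda+\Delta$. Define

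$$y(p)=\frac{\int dx\,\rho(x)(\mathrm{Re}\,p-x)\,|p-x|^{-2}}{\int dx\,\rho(x)\,|p-x|^{-2}}.\tag{43}$$

We have $\mathrm{Re}\,s=(1+\alpha)y-\Delta$ and $\beta=\Delta/\mathrm{Re}\,s$. It follows that $\lambda$ is regular whenever $y>\Delta$, and Eq. (40) becomes

$$\Phi=\frac{\mathrm{Re}\,G}{y-\Delta}.\tag{44}$$

For $\mathrm{Re}\,p\ge x_+$, the ratio $(x_+-x)^2/|p-x|^2$ is nondecreasing in $x_+-x$. The weighted mean of $x_+-x$ is thus smallest at $p=x_+$, and $y(p)\ge E_1/E_2$.

Take $\Delta<E_1/E_2$. Every point with $\mathrm{Re}\,\lambda\ge x_+-\Delta$ is then regular, except $\lambda=x_+-\Delta$, where $G$ is singular. Hence $\mu_c=x_+-\Delta$. Using $\int d\omega\,\mathrm{Re}\,G=\pi$, we obtain

$$\frac1{T_c}=\int\frac{d\omega}\pi\left.\frac{\mathrm{Re}\,G}{y-\Delta}\right|_{p=x_++i\omega},\qquad T_c\ge\frac{E_1}{E_2}-\Delta>0.\tag{45}$$

Below $T_c$ the continuous spectrum carries the weight $T/T_c$. The rest sits at the only singular frequency, $\omega=0$, so that $q=1-T/T_c$.

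For example, $\rho\propto(1-x^2)^{3/2}$ has $E_1=4/3$ and $E_2=4$. This ensemble has a glass phase for every $\Delta<1/3$.

We conclude that

$$T_c=0\ \text{ for every nonmonodisperse }g\quad\Longleftrightarrow\quad E_2=\infty.\tag{46}$$

For $\rho\sim(x_+-x)^\kappa$ the condition is $\kappa\le1$, and the result of Ref. [13] is the semicircle case $\kappa=1/2$. The same threshold appears for deformed Wigner matrices [24]. For a lattice Laplacian it corresponds to $d=4$, the lower critical dimension of phase synchronization [25].

## VII. Summary and discussions

We have extended the absence of finite-temperature freezing from the spherical model to the noisy Kuramoto model with Gaussian couplings. A frozen state of nonlinear oscillators needs an aging response, and that response needs a reciprocal local susceptibility. Oscillators of different frequencies require different torques to be held still, so reciprocity cannot hold for all of them. This is consistent with the absence of entrainment seen in large simulations of the noiseless model [5].

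The derivation has definite limits. It rests on (A1)–(A3) and concerns the state reached from random phases, with $N\to\infty$ taken first. It does not cover states frozen at several frequencies at once, states that keep a permanent response to the initial transient, or the Kuramoto model at exactly $T=0$.

In the spherical model, the zero-temperature frozen phase does not survive a weak cubic term, and Eq. (34) describes the state that replaces it. The choice of coupling ensemble, by contrast, is essential. When few modes lie near the spectral edge, nonidentical oscillators freeze at finite temperature. Whether this glass survives local nonlinearities is an open question.

## Appendix A: Strong-field limit

We derive Eq. (17). In this appendix, brackets denote the steady-state average at fixed $\Omega$ and $H=r>0$. Equation (8) reads $\dot\theta=U-r\sin\theta+\xi$, where

$$U=\Omega+\mathrm{Im}\left[(\eta_{\rm f}+J^2R_{\rm f}*z)z^*\right],\qquad \langle U^2\rangle^{1/2}\le W\equiv|\Omega|+J+J^2\!\int_0^\infty\!|R_{\rm f}|.$$

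Let $\varphi(\theta)$ be smooth and periodic, with mean $\bar\varphi$ over the circle. Itô's formula for a primitive of $\varphi$ gives

$$\bar\varphi\,\langle\dot\theta\rangle=\langle\varphi\,(U-r\sin\theta)\rangle+T\langle\varphi'\rangle.$$

We make four choices of $\varphi$.

1. For $\varphi=\sin\theta$, we get $r\langle\sin^2\theta\rangle\le W+T$.

2. For $\varphi=\sin^3\theta$, we get $r\langle\sin^4\theta\rangle\le W\langle\sin^4\theta\rangle^{1/2}+3T\langle\sin^2\theta\rangle$. Hence $\langle\sin^4\theta\rangle=O(r^{-2})$.

3. For $\varphi=\sin^2\theta$, the two previous bounds and Hölder's inequality give
$$\tfrac12\langle\dot\theta\rangle=\langle U\sin^2\theta\rangle-r\langle\sin^3\theta\rangle+T\langle\sin2\theta\rangle=O(r^{-1/2}).$$

4. For $\varphi=(1-\cos\theta)\sin\theta$, we use $U\sin\theta-r\sin^2\theta\le U^2/(4r)$ and get $T\langle\cos2\theta-\cos\theta\rangle\le W^2/(2r)$.

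Since $1-\cos\theta=2\sin^2\theta+\cos2\theta-\cos\theta$, the first and last bounds give $\langle|z-1|^2\rangle=O(1/r)$. Thus $f\to1$ and $\langle U\rangle\to\Omega+J^2\,\mathrm{Im}\bar R$. Equation (17) follows from $r\,\mathrm{Im}f=\langle U\rangle-\langle\dot\theta\rangle$.

## Appendix B: Loss of regularity for $E_2=\infty$

Regular points form an open set, by the implicit function theorem.

*Large $|\lambda|$.* For small $G$, the first relation in Eq. (38) inverts to $p=1/G+\mathcal R(G)$, with $\mathcal R$ analytic and $\mathcal R(0)=0$. Then $s=\lambda-\mathcal R(G)$, and the second relation becomes a fixed-point equation for $G$.

Let $|\lambda|\to\infty$ with $\mathrm{Re}\,\lambda$ bounded below by a positive constant. Dominated convergence gives $P\equiv\int d\Omega\,g\,|s-i\Omega|^{-2}\to0$, so the fixed-point map is a contraction on a small disc. Its solution has $\alpha=O(|G|^2)$ and $\beta\le P/|G|^2$. Such $\lambda$ are therefore regular, and $\Phi=O(P)$ is integrable in $\omega$.

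Let $\mu_1\ge0$ be the smallest nonnegative number such that every $\lambda$ with $\mathrm{Re}\,\lambda>\mu_1$ is regular.

*Case $\mu_1=0$.* The arithmetic–geometric mean inequality gives $\mathrm{tr}|e^{tM}|^2\ge\lim_N|\det e^{tM}|^{2/N}=1$. By Plancherel's theorem, $\pi^{-1}\int d\omega\,\Phi\ge1/\mu$. This diverges as $\mu\to0$.

*Case $\mu_1>0$.* By compactness there is a nonregular point $\lambda_*$ with $\mathrm{Re}\,\lambda_*=\mu_1$. Take any sequence $\lambda_n\to\lambda_*$ with $\mathrm{Re}\,\lambda_n>\mu_1$, and corresponding solutions $(p_n,s_n)$ with $\alpha_n\beta_n<1$. We control their limit in three steps.

1. Brown's theorem [26] states that traces of holomorphic functions of a bounded operator are averages over a probability measure on its spectrum. Applied to a resolvent of $M$, it gives $G(\lambda)=\int\sigma(d\zeta)/(\lambda-\zeta)$, with $\sigma$ a positive measure on $\mathrm{Re}\,\zeta\le\mu_1$. The points $\mu_1+i\omega$ with large $\omega$ are regular and have $\mathrm{Re}\,G>0$, so $\sigma$ has weight in $\mathrm{Re}\,\zeta<\mu_1$. Hence $\mathrm{Re}\,G_n$ stays away from zero. By Eq. (38), $p_n$ and $s_n$ are bounded.

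2. If $\beta_n\to0$ along a subsequence, then along a further one $G_n(s_n-i\Omega)\to1$ for two distinct values of $\Omega$. This would give $G_n\to0$. Thus $\beta_n$ stays away from zero, and by the same argument so does $\alpha_n$. Since $\alpha_n\beta_n<1$, both are bounded.

3. Let $\rho_d$ be the largest weight of $\rho$ in an interval of length $2d$. Splitting the first integral in Eq. (38) at $|x-p_n|=d$ and using the Cauchy–Schwarz inequality gives
$$|G_n|\le1/d+[\rho_d(1+\alpha_n)]^{1/2}|G_n|.$$
Choosing $d$ small shows that $G_n$ is bounded. So is $\int dx\,\rho\,|p_n-x|^{-2}=(1+\alpha_n)|G_n|^2$.

Let $(p_*,s_*)$ be the limit of a subsequence. Fatou's lemma gives $\int dx\,\rho\,|p_*-x|^{-2}<\infty$. This excludes $p_*\in(x_-,x_+)$ because $\rho>0$ there, and $p_*=x_+$ because $E_2=\infty$. Equation (41) gives $\mathrm{Re}\,p_*>0>x_-$ and $\mathrm{Re}\,s_*>0$.

The limit therefore solves Eq. (38) at $\lambda_*$ with $\alpha\beta\le1$. Since $\lambda_*$ is not regular, $\alpha\beta=1$.

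The Jacobian there is nonzero by Sec. VI C. The subsequence thus eventually lies on the analytic branch through $(p_*,s_*)$, and $1-\alpha_n\beta_n=O(|\lambda_n-\lambda_*|)$. The original sequence was arbitrary, so Eq. (40) yields Eq. (42).

## References

[1] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).

[2] J. A. Acebrón, L. L. Bonilla, C. J. Pérez Vicente, F. Ritort, and R. Spigler, Rev. Mod. Phys. **77**, 137 (2005).

[3] H. Daido, Phys. Rev. Lett. **68**, 1073 (1992).

[4] J. C. Stiller and G. Radons, Phys. Rev. E **58**, 1789 (1998).

[5] I. León and D. Pazó, Chaos **35**, 073140 (2025).

[6] B. Ottino-Löffler and S. H. Strogatz, Phys. Rev. Lett. **120**, 264102 (2018).

[7] A. Prüser, S. Rosmej, and A. Engel, Phys. Rev. Lett. **132**, 187201 (2024).

[8] D. Di Donfrancesco, R. Toenjes, and B. Lindner, arXiv:2612.07269.

[9] A. Crisanti and H. Sompolinsky, Phys. Rev. A **36**, 4922 (1987).

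[10] J. A. Hertz, G. Grinstein, and S. A. Solla, AIP Conf. Proc. **151**, 212 (1986).

[11] G. Garcia Lorenzana, A. Altieri, G. Biroli, M. Fruchart, and V. Vitelli, Phys. Rev. Lett. **135**, 187402 (2025).

[12] A. Auffinger and R. Biswas, arXiv:2610.38230.

[13] H. Ikeda, *Solvable model of noisy coupled oscillators with fully random interactions*, arXiv:2604.04404.

[14] L. F. Cugliandolo and J. Kurchan, Phys. Rev. Lett. **71**, 173 (1993); J. Phys. A **27**, 5749 (1994).

[15] A. Altieri, G. Biroli, and C. Cammarota, J. Phys. A **53**, 375006 (2020).

[16] H. Sompolinsky and A. Zippelius, Phys. Rev. B **25**, 6860 (1982).

[17] H. Dym and H. P. McKean, *Gaussian Processes, Function Theory, and the Inverse Spectral Problem* (Academic Press, 1976).

[18] J. R. L. de Almeida and D. J. Thouless, J. Phys. A **11**, 983 (1978).

[19] H. Sompolinsky, A. Crisanti, and H. J. Sommers, Phys. Rev. Lett. **61**, 259 (1988).

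[20] J. Kadmon and H. Sompolinsky, Phys. Rev. X **5**, 041030 (2015).

[21] J. A. Mingo and R. Speicher, *Free Probability and Random Matrices* (Springer, 2017).

[22] F. Lehner, J. Funct. Anal. **183**, 451 (2001).

[23] U. Haagerup and F. Larsen, J. Funct. Anal. **176**, 331 (2000).

[24] J. O. Lee and K. Schnelli, Probab. Theory Relat. Fields **164**, 165 (2016).

[25] H. Hong, H. Park, and M. Y. Choi, Phys. Rev. E **72**, 036217 (2005).

[26] L. G. Brown, "Lidskii's theorem in the type II case," in *Geometric Methods in Operator Algebras* (Longman, 1986).
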